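\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{A Short Proof of the Phase Transition for the Parabolic Anderson Model in Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geng and Ouyang studied the parabolic Anderson model on hyperbolic space with a noise that is white in time and whose spatial covariance decays like the power $-\alpha$ of the distance. They showed that for weak noise the second moment stays bounded if $\alpha>1$ and has logarithm of order $t^{1-\alpha}$ if $\alpha<1$, while for strong noise it grows exponentially.

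We give a short proof of these results. The only geometric computation is the Laplacian of a power of $\cosh\rho$, where $\rho$ is the distance. No heat kernel bounds, triangle estimates or series expansions are needed. The method also gives the exact constant in the sub-exponential phase, up to the critical inverse temperature, and covers $\alpha=1$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $M\triangleq\mathbb{H}^d$, $d\geqslant2$, be the hyperbolic space of curvature $-1$, with distance $\rho$, Laplacian $\Delta$ and heat kernel $p_t$. The parabolic Anderson model (PAM) at inverse temperature $\beta>0$ is the equation
\begin{equation}\label{eq:PAM}
\partial_tu=\Delta u+\beta u\,\dot W,\qquad u(0,\cdot)\equiv1,
\end{equation}
where $W$ is a centered Gaussian field with $\mathbf{E}[W(s,x)W(t,y)]=(s\wedge t)f(x,y)$. The covariance $f$ is a bounded Borel function which tends to zero as $\rho(x,y)\to\infty$. It may change sign and need not be invariant under isometries. By the solution we mean the usual mild one, given by Picard iteration. This is the unique predictable field, with second moments bounded on each $[0,T]\times M$, which satisfies
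\begin{equation}\label{eq:mild}
u(t,x)=1+\beta\int_0^t\int_Mp_{t-s}(x,y)u(s,y)W(ds,dy)
\end{equation}
in the It\^o--Walsh sense \cite{Wa86}.

In $\mathbb{R}^d$, $d\geqslant3$, a nonnegative covariance decaying like $|x-y|^{-\alpha}$ produces a bounded second moment for small $\beta$ if $\alpha>2$, and exponential growth for every $\beta$ if $\alpha<2$ (see \cite{CK19}). Two independent hyperbolic Brownian motions separate linearly in time, which suggests that on $M$ the deciding quantity is $\int_1^ts^{-\alpha}ds$. Geng and Ouyang \cite[Theorems 1.1--1.3]{GO25} confirmed this with the three theorems below, and our purpose is to give them a simpler proof. Throughout, $\alpha>0$. The thresholds for small $\beta$, which are not explicit in \cite{GO25}, are replaced here by
\[
\beta_0\triangleq\frac{d-1}{\sqrt{2\|f\|_\infty}}.
\]

\begin{thm}\label{thm:1}
Let $C,R>0$.
\begin{itemize}
\item[(a)] If $\alpha>1$ and
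\begin{equation}\label{eq:up}
|f(x,y)|\leqslant C\rho(x,y)^{-\alpha}\quad\text{whenever }\rho(x,y)>R,
\end{equation}
then $\sup_{t\geqslant0,\,x\in M}\mathbf{E}[u(t,x)^2]<\infty$ for every $\beta<\beta_0$.
\item[(b)] If $\alpha<1$ and
\begin{equation}\label{eq:low}
f(x,y)\geqslant C\rho(x,y)^{-\alpha}\quad\text{whenever }\rho(x,y)\geqslant R,
\end{equation}
then $\inf_{x\in M}\mathbf{E}[u(t,x)^2]\to\infty$ as $t\to\infty$, for every $\beta>0$.
\end{itemize}
\end{thm}

Strong noise gives exponential growth, whatever the rate of decay.

\begin{thm}\label{thm:2}
Suppose that $f$ has a positive lower bound on some nonempty open subset of $M\times M$. This is the case if \eqref{eq:low} holds with any $\alpha>0$. Then there is $\beta_1>0$ such that
\[
\liminf_{t\to\infty}\frac1t\log\mathbf{E}[u(t,x)^2]>0\qquad\text{for all }\beta>\beta_1,\ x\in M.
\]
\end{thm}

Some positivity is necessary here, as $f\equiv0$ shows. The proof in \cite{GO25} uses a positive lower bound near $(x,x)$, which is a special case of our hypothesis. The third theorem describes the sub-exponential phase.

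\begin{thm}\label{thm:3}
If $\alpha<1$ and $f(x,y)\asymp\rho(x,y)^{-\alpha}$ as $\rho(x,y)\to\infty$, then for every $\beta<\beta_0$,
\[
\log\mathbf{E}[u(t,x)^2]\asymp t^{1-\alpha}\qquad\text{as }t\to\infty,\text{ uniformly in }x.
\]
\end{thm}

The only earlier proof known to us is that of \cite{GO25}. It locates two Brownian motions separately by the heat kernel bounds of Davies and Mandouvalos \cite{DM88}, and recovers their mutual distance from a reverse triangle inequality and estimates on angles. The upper bounds for $\alpha>1$ and $\alpha<1$ then come from two different expansions in multiple integrals. The lower bound for $\alpha<1$ requires a further localisation in polar coordinates.

Two observations remove these steps. First, $\cosh^{-p}\rho$ is a Lyapunov function for the \emph{pair} of motions, so their mutual distance can be estimated directly (Lemma \ref{lem:dist}). Second, after subtracting a deterministic function from the Feynman--Kac potential, the fundamental theorem of calculus gives one upper bound for all rates of decay (Lemma \ref{lem:key}). Theorem \ref{thm:2} follows from the same Laplacian computation with $p$ large.

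The proofs of Theorems \ref{thm:1}--\ref{thm:3} are complete at the end of Section \ref{sec:lower}. Section \ref{sec:exact} is a supplement which obtains exact asymptotics from the same inequalities.

\begin{rem}
From \cite{GO25} we keep the Feynman--Kac starting point, the use of Jensen's inequality for the lower bound, and the idea of treating separately the times at which the two motions are unusually close. In the series in the proof of \cite[Theorem 3.2]{GO25}, only the last such time is charged a probability. Inequality \eqref{eq:path} below can be read as a pathwise form of that idea.

The other tools are classical. See \cite{HN09} for moment formulas like Lemma \ref{lem:FK}, and \cite[Chapter 4]{EK86} for the exponential martingale in Lemma \ref{lem:mart}. The linear escape in Lemma \ref{lem:dist} is also well known, and a full large deviation principle for the radial process is given in \cite{CDM13}. We prove all three lemmas.
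\end{rem}

\begin{rem}
Moment bounds on Cartan--Hadamard manifolds, for covariances given by negative powers of $-\Delta$, appear in \cite{BCO24}. Boundedness of the second moment on more general spaces is proved in \cite{Ch26} under an integrability assumption. For power decay on $\mathbb{H}^d$, that paper obtains the assumption from \cite[Lemma 2.4]{GO25}.
\end{rem}

\section{Upper estimates}

This section proves a general upper bound and deduces Theorem \ref{thm:1}-(a).

\subsection{Two basic representations}

Under $\mathbb{P}_{x,y}$, let $Z_t=(B_t,\tilde B_t)$ be a pair of independent Brownian motions on $M$ with generator $\Delta$, started at $(x,y)$. Then $Z$ is a non-exploding diffusion with generator $L\triangleq\Delta_x+\Delta_y$ (see \cite{Hs02}). We put $\rho_t\triangleq\rho(B_t,\tilde B_t)$ and abbreviate $\mathbb{P}_{x,x},\mathbb{E}_{x,x}$ to $\mathbb{P},\mathbb{E}$.

\begin{lem}\label{lem:FK}
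For $t\geqslant0$ and $x,y\in M$,
\begin{equation}\label{eq:FK}
\mathbf{E}[u(t,x)u(t,y)]=\mathbb{E}_{x,y}\Big[\exp\Big(\beta^2\int_0^tf(Z_s)ds\Big)\Big].
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:mild} and the It\^o--Walsh isometry, the left side solves
\[
v_t(x,y)=1+\beta^2\int_0^t\mathbb{E}_{x,y}\big[f(Z_s)v_{t-s}(Z_s)\big]ds.
\]
So does the right side, by the Markov property and the identity $e^{\int_0^tg}=1+\int_0^tg_se^{\int_s^tg}ds$ with $g_s=\beta^2f(Z_s)$. Their difference $w$ is bounded on bounded time intervals and satisfies $\|w_t\|_\infty\leqslant\beta^2\|f\|_\infty\int_0^t\|w_s\|_\infty ds$. It vanishes by Gronwall's lemma.
\end{proof}

\begin{lem}\label{lem:mart}
If $h$ is smooth and positive on $M\times M$, then
\begin{equation}\label{eq:mart}
\mathbb{E}\Big[h(Z_t)\exp\Big(-\int_0^t\frac{Lh}{h}(Z_s)ds\Big)\Big]\leqslant h(x,x).
\end{equation}
Equality holds if $h$ and $Lh/h$ are bounded.
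\end{lem}

\begin{proof}
By It\^o's formula, the process inside the expectation is a local martingale. Being positive, it is a supermartingale. In the second case it is bounded on bounded time intervals, hence a martingale.
\end{proof}

\subsection{A hyperbolic identity}

For $p\in\mathbb{R}$ set
\[
h_p(x,y)\triangleq\big(\cosh\rho(x,y)\big)^{-p}.
\]
This function is smooth on all of $M\times M$, since $\cosh\rho(x,y)=1+|x-y|^2/(2x_dy_d)$ in the half-space model. The Laplacian of a radial function $\phi(\rho)$ is $\phi''+(d-1)\coth\rho\cdot\phi'$. For $\phi=\cosh^{-p}$ one has $\phi'/\phi=-p\tanh\rho$ and $\phi''/\phi=p(p+1)\tanh^2\rho-p$. Therefore, in either variable,
\begin{equation}\label{eq:id}
\frac{\Delta h_p}{h_p}=p(p+1)\tanh^2\rho-pd.
\end{equation}

\begin{lem}\label{lem:dist}
Let $0<c<2(d-1)$ and $\kappa(c)\triangleq(2(d-1)-c)^2/8$. For all $t\geqslant0$,
\[
\mathbb{P}(\rho_t\leqslant ct)\leqslant e^{-\kappa(c)t}\qquad\text{and}\qquad\mathbb{E}[\rho_t]\leqslant1+2dt.
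\]
\end{lem}

\begin{proof}
If $p>0$ or $p=-1$, then \eqref{eq:id} gives $Lh_p/h_p\leqslant2p(p+1-d)$. Since $h_p(x,x)=1$, Lemma \ref{lem:mart} yields
\begin{equation}\label{eq:mom}
\mathbb{E}\big[(\cosh\rho_t)^{-p}\big]\leqslant e^{2p(p+1-d)t}.
\end{equation}
Take $p=(2(d-1)-c)/4$. By Markov's inequality and $\cosh(ct)\leqslant e^{ct}$,
\[
\mathbb{P}(\rho_t\leqslant ct)\leqslant e^{pct+2p(p+1-d)t}=e^{-2p^2t}=e^{-\kappa(c)t}.
\]
With $p=-1$, Jensen's inequality gives $\mathbb{E}[\rho_t]\leqslant\log\mathbb{E}[2\cosh\rho_t]\leqslant\log2+2dt$.
\end{proof}

\subsection{Reduction to a deterministic integral}

Define
\[
F(r)\triangleq\sup\{|f(x,y)|:\rho(x,y)\geqslant r\},\qquad b\triangleq\beta^2\|f\|_\infty.
\]
The function $F$ is bounded and nonincreasing. The next lemma says that, for an upper bound, the distance $\rho_s$ may be replaced by $cs$ at the cost of a constant factor.

\begin{lem}\label{lem:key}
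If $0<c<2(d-1)$ and $b<\kappa(c)$, then for all $t\geqslant0$ and $x\in M$,
\begin{equation}\label{eq:key}
\mathbf{E}[u(t,x)^2]\leqslant\frac{\kappa(c)}{\kappa(c)-b}\exp\Big(\beta^2\int_0^tF(cs)ds\Big).
\end{equation}
\end{lem}

As $c\downarrow0$ one has $\kappa(c)\to(d-1)^2/2=\beta_0^2\|f\|_\infty$. Hence an admissible $c$ exists for every $\beta<\beta_0$.

\begin{proof}[Proof of Theorem \ref{thm:1}-(a)]
By \eqref{eq:up}, $F(r)\leqslant Cr^{-\alpha}$ for $r>R$. Since $\alpha>1$, the function $F$ is integrable, so the right side of \eqref{eq:key} is bounded in $t$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

Put $g_s\triangleq\beta^2\big(f(Z_s)-F(cs)\big)$. Then $g_s\leqslant b$ always, and $g_s\leqslant0$ when $\rho_s>cs$. By the fundamental theorem of calculus,
\begin{equation}\label{eq:path}
e^{\int_0^tg}=1+\int_0^tg_s\,e^{\int_0^sg}\,ds\leqslant1+b\int_0^t\mathbf{1}_{\{\rho_s\leqslant cs\}}\,e^{\int_0^sg}\,ds.
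\end{equation}
Bound the last exponential by $e^{bs}$, take expectations and use Lemma \ref{lem:dist}:
\[
\mathbb{E}\big[e^{\int_0^tg}\big]\leqslant1+b\int_0^\infty e^{(b-\kappa(c))s}ds=\frac{\kappa(c)}{\kappa(c)-b}.
\]
By \eqref{eq:FK}, the left side equals $\mathbf{E}[u(t,x)^2]\exp\big(-\beta^2\int_0^tF(cs)ds\big)$. \qed

\section{Lower estimates}\label{sec:lower}

We now turn to Theorem \ref{thm:2}, Theorem \ref{thm:1}-(b) and Theorem \ref{thm:3}.

\subsection{Lower bound for large $\beta$}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Choose a product of balls $U=B(x_0,r)\times B(y_0,r)$ on which $f\geqslant a>0$. Then $f\geqslant a-2\|f\|_\infty\mathbf{1}_{U^c}$ everywhere. Set
\[
k\triangleq\frac{\sqrt{2\|f\|_\infty}}{\tanh r},\qquad p\triangleq k\beta,\qquad h(x,y)\triangleq h_p(x,x_0)h_p(y,y_0)\in(0,1].
\]
By \eqref{eq:id}, the function $Lh/h$ is bounded and
\[
\frac{Lh}{h}\geqslant p^2\tanh^2r\cdot\mathbf{1}_{U^c}-2pd=2\beta^2\|f\|_\infty\mathbf{1}_{U^c}-2dk\beta.
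\]
Thus $\beta^2f\geqslant\lambda-Lh/h$ with $\lambda\triangleq a\beta^2-2dk\beta$. Using \eqref{eq:FK}, $h\leqslant1$ and the equality case of \eqref{eq:mart}, we get
\[
\mathbf{E}[u(t,x)^2]\geqslant e^{\lambda t}\,\mathbb{E}\Big[h(Z_t)\exp\Big(-\int_0^t\frac{Lh}{h}(Z_s)ds\Big)\Big]=h(x,x)e^{\lambda t}.
\]
Finally, $\lambda>0$ for $\beta>\beta_1\triangleq2dk/a$.
\end{proof}

\subsection{Lower bound for every $\beta$}

The following bound needs only the mean distance, and it places no condition on the sign of $f$ near the diagonal.

\begin{prop}\label{prop:low}
Assume \eqref{eq:low} with some $\alpha>0$, and let $D\triangleq(C+\|f\|_\infty)(R+8)$. For all $\beta>0$, $t\geqslant0$ and $x\in M$,
\begin{equation}\label{eq:lowbd}
\log\mathbf{E}[u(t,x)^2]\geqslant\beta^2\Big(C\int_0^t\big(1+\mathbb{E}[\rho_s]\big)^{-\alpha}ds-D\Big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:FK} and Jensen's inequality, the left side is at least $\beta^2\int_0^t\mathbb{E}[f(Z_s)]ds$. By \eqref{eq:low},
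\[
f(Z_s)\geqslant C(1+\rho_s)^{-\alpha}-(C+\|f\|_\infty)\mathbf{1}_{\{\rho_s\leqslant R\}}.
\]
The first term has mean at least $C(1+\mathbb{E}[\rho_s])^{-\alpha}$, by convexity. For $s\geqslant R$, Lemma \ref{lem:dist} with $c=1$ gives $\mathbb{P}(\rho_s\leqslant R)\leqslant e^{-s/8}$. Hence $\int_0^\infty\mathbb{P}(\rho_s\leqslant R)ds\leqslant R+8$, and \eqref{eq:lowbd} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}-(b)]
For $s\leqslant t$, Lemma \ref{lem:dist} gives $1+\mathbb{E}[\rho_s]\leqslant2+2dt$. So
\begin{equation}\label{eq:rate}
\log\mathbf{E}[u(t,x)^2]\geqslant\beta^2\Big(\frac{Ct}{(2+2dt)^{\alpha}}-D\Big).
\end{equation}
The right side does not depend on $x$, and for $\alpha<1$ it grows like $t^{1-\alpha}$.
\end{proof}

\subsection{Sharpness of (\ref{eq:rate}) for small $\beta$}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The lower bound is \eqref{eq:rate}. For the upper bound, the hypothesis gives $F(r)=O(r^{-\alpha})$, so $\int_0^tF(cs)ds=O(t^{1-\alpha})$ for each $c>0$. Now apply Lemma \ref{lem:key}.
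\end{proof}

\section{Covariance functions with exact power decay}\label{sec:exact}

In this supplement we assume that, for some $\alpha>0$,
\begin{equation}\label{eq:exact}
\rho(x,y)^\alpha f(x,y)\to A\in(0,\infty)\qquad\text{uniformly as }\rho(x,y)\to\infty.
\end{equation}
Examples for every $\alpha$ are constructed in \cite[Proposition 4.1]{GO25}. As in the Euclidean theory \cite{CK19,HLN15}, we define a critical inverse temperature through the Lyapunov exponent.

Let $m_\beta(t)\triangleq\sup_x\mathbf{E}[u(t,x)^2]$. Then $1\leqslant m_\beta(t)\leqslant e^{bt}$, by $\mathbf{E}[u(t,x)]=1$ and \eqref{eq:FK}. By Cauchy--Schwarz, $m_\beta(t)$ is also the supremum of \eqref{eq:FK} over all $(x,y)$. The Markov property therefore gives $m_\beta(t+s)\leqslant m_\beta(t)m_\beta(s)$, and we may define
\[
\gamma(\beta)\triangleq\lim_{t\to\infty}\frac1t\log m_\beta(t)\geqslant0,\qquad\beta_*\triangleq\sup\{\beta>0:\gamma(\beta)=0\}.
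\]
Lemma \ref{lem:key} and Theorem \ref{thm:2} show that $\beta_0\leqslant\beta_*\leqslant\beta_1$. For $\beta>\beta_*$, the function $m_\beta$ grows exponentially by definition. The next theorem treats every $\beta<\beta_*$; we make no claim at $\beta=\beta_*$.

\begin{thm}\label{thm:4}
Assume \eqref{eq:exact} and let $\beta<\beta_*$. If $\alpha>1$, then $m_\beta$ is bounded. If $\alpha\leqslant1$, then, uniformly in $x$,
\[
\log\mathbf{E}[u(t,x)^2]\sim\frac{A\beta^2}{(2(d-1))^\alpha}\int_1^ts^{-\alpha}ds\qquad\text{as }t\to\infty.
\]
In particular, for $\alpha=1$ the second moment is $t^{A\beta^2/(2(d-1))+o(1)}$.
\end{thm}

\begin{proof}
\emph{Upper bound.} Fix any $c\in(0,2(d-1))$. Choose $\beta'>\beta$ with $\gamma(\beta')=0$ and put $\theta\triangleq(\beta/\beta')^2\in(0,1)$. Since $g_s\leqslant\beta^2f(Z_s)$ in \eqref{eq:path}, H\"older's inequality, \eqref{eq:FK} and Lemma \ref{lem:dist} give
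\[
\mathbb{E}\big[e^{\int_0^tg}\big]\leqslant1+b\int_0^\infty m_{\beta'}(s)^\theta e^{-(1-\theta)\kappa(c)s}ds.
\]
The integral is finite because $m_{\beta'}(s)=e^{o(s)}$. Thus
\[
\log m_\beta(t)\leqslant\beta^2\int_0^tF(cs)ds+O(1).
\]
By \eqref{eq:exact}, $F(r)\sim Ar^{-\alpha}$. This settles the case $\alpha>1$. For $\alpha\leqslant1$, the right side is asymptotic to $A\beta^2c^{-\alpha}\int_1^ts^{-\alpha}ds$, and we let $c\uparrow2(d-1)$.

\emph{Lower bound.} The smooth function $\psi\triangleq\log\cosh\rho$ has bounded gradient, and the radial formula for $\Delta$ gives
\[
L\psi=2(d-1)+2h_2\leqslant2(d-1)+2h_{1/2}.
\]
By \eqref{eq:mom}, $\mathbb{E}[h_{1/2}(Z_s)]\leqslant e^{-s/2}$. It\^o's formula and $\rho\leqslant\psi+\log2$ now yield
\[
\mathbb{E}[\rho_t]\leqslant2(d-1)t+5.
\]
For each $C\in(0,A)$, condition \eqref{eq:low} holds with a suitable $R$. Insert the last bound into \eqref{eq:lowbd}, divide by $\int_1^ts^{-\alpha}ds$, and let $t\to\infty$ and then $C\uparrow A$.
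\end{proof}

\begin{thebibliography}{CDM13}

\bibitem[BCO24]{BCO24} F. Baudoin, H. Chen and C. Ouyang. Moment estimates for the stochastic heat equation on Cartan--Hadamard manifolds. arXiv:2411.09614.

\bibitem[CDM13]{CDM13} V. Cammarota, A. De Gregorio and C. Macci. On the asymptotic behavior of the hyperbolic Brownian motion. arXiv:1303.4176.

\bibitem[Ch26]{Ch26} H. Chen. Martin boundary and invariant fields for multiplicative SHE. arXiv:2602.16126.

\bibitem[CK19]{CK19} L. Chen and K. Kim. Nonlinear stochastic heat equation driven by spatially colored noise: moments and intermittency. \emph{Acta Math. Sci. Ser. B} 39 (2019), 645--668.

\bibitem[DM88]{DM88} E. B. Davies and N. Mandouvalos. Heat kernel bounds on hyperbolic space and Kleinian groups. \emph{Proc. London Math. Soc.} (3) 57 (1988), 182--208.

\bibitem[EK86]{EK86} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

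\bibitem[GO25]{GO25} X. Geng and C. Ouyang. Parabolic Anderson model in hyperbolic spaces and phase transition. arXiv:2507.05530.

\bibitem[Hs02]{Hs02} E. P. Hsu. \emph{Stochastic Analysis on Manifolds}. American Mathematical Society, 2002.

\bibitem[HN09]{HN09} Y. Hu and D. Nualart. Stochastic heat equation driven by fractional noise and local time. \emph{Probab. Theory Related Fields} 143 (2009), 285--328.

\bibitem[HLN15]{HLN15} J. Huang, K. L\^e and D. Nualart. Large time asymptotics for the parabolic Anderson model driven by spatially correlated noise. arXiv:1509.00897.

\bibitem[Wa86]{Wa86} J. B. Walsh. An introduction to stochastic partial differential equations. In \emph{Lecture Notes in Math.} 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
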